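# The bosonic mean-field limit from the first BBGKY equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every symmetric $N$-particle state, the trace distances $D_k$ between its $k$-particle marginals and a pure product state satisfy $D_k\le 4k(D_1+1/N)$. This time-independent inequality closes the first BBGKY equation. One application of Gronwall's lemma then proves the mean-field theorem of Fröhlich, Graffi and Schwarz for all bounded interactions and all times, with error $O(k/N)$. A separate short argument proves their estimate uniform in $\hbar$, without the analyticity assumption and without the remainder term.

## 1. Introduction

### 1.1 Setting

Let $T$ be a self-adjoint operator on a separable Hilbert space $\mathfrak h$. Let $w$ be a bounded self-adjoint operator on $\mathfrak h\otimes\mathfrak h$ that commutes with the exchange of the two factors. We write $T_j$ and $w_{ij}$ for copies acting on the indicated particles. For $N\ge2$ put
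$$H_N=\sum_{j=1}^N T_j+\frac1N\sum_{i<j}w_{ij},\qquad \Psi_t=e^{-itH_N/\hbar}\Psi_0 ,$$
where $\Psi_0\in\mathfrak h^{\otimes N}$ is a symmetric unit vector. The Hartree equation is
$$i\hbar\,\partial_t\psi_t=(T+V_t)\psi_t,\qquad V_t=\operatorname{Tr}_2\big[w(1\otimes p_t)\big],\qquad p_t=|\psi_t\rangle\langle\psi_t|,$$
with $\|\psi_0\|=1$. Its nonlinearity is locally Lipschitz and the norm is conserved, so it has a unique global mild solution.

Let $\gamma^{(k)}_t$ be the $k$-particle reduced density matrix of $\Psi_t$. With $\|\cdot\|_1$ the trace norm, set
$$D_k(t)=\big\|\gamma_t^{(k)}-p_t^{\otimes k}\big\|_1 .$$

Fröhlich, Graffi and Schwarz [FGS] take $\mathfrak h=L^2(\mathbb R^3)$, $T=-\hbar^2\Delta/2$ and $\Psi_0=\psi_0^{\otimes N}$. Their interaction is multiplication by a bounded, real, even function $w(x_1-x_2)$, so $V_t=w*|\psi_t|^2$. To a bounded $k$-particle operator $a$ they associate
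$$A_N=c_{N,k}\,P_S(a\otimes 1)P_S,\qquad c_{N,k}=\prod_{j=0}^{k-1}(1-j/N),$$
where $P_S$ projects onto symmetric vectors. Their main theorem (Theorem 1 of [FGS]) states that, for all $t\ge0$,
$$\lim_{N\to\infty}\langle\Psi_t,A_N\Psi_t\rangle=\lim_{N\to\infty}\langle\psi_t^{\otimes N},A_N\psi_t^{\otimes N}\rangle=\langle\psi_t^{\otimes k},a\,\psi_t^{\otimes k}\rangle. \tag{1}$$
They remark that the corrections are $O(1/N)$.

Their Theorem 2 concerns interactions whose Fourier transform has an exponential moment. It states that the Wigner functions of $\gamma^{(k)}_t$ and $p_t^{\otimes k}$ differ, as distributions and uniformly in $\hbar$, by $C_k/N+O(e^{-1/\sqrt\epsilon})$, where $\epsilon=\|w\|_\infty t$.

### 1.2 Previous results

At fixed $\hbar$, the limit goes back to Hepp [He]. The simplest proofs I know are the following.

* Spohn [Sp] expands the whole BBGKY hierarchy in a series that converges for short times, and iterates in time. The iteration does not retain the rate $1/N$.
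* Pickl [Pi] and Knowles–Pickl [KP] differentiate the fraction $\alpha$ of particles outside the state $\psi_t$. They split the derivative using projections and apply Gronwall's lemma. A further inequality, $D_k\le C\sqrt{k\alpha}$, then gives the rate $\sqrt{k/N}$.
* Erdős–Schlein [ES] obtain the rate $1/N$ under the additional assumption $\hat w\in L^1$. They prove a Lieb–Robinson bound, deduce a correlation estimate, and insert it into the hierarchy.

The rate $1/N$ is also known for singular potentials, by Fock-space or Bogoliubov methods [CLS, MPP]. For general bounded potentials, Paul–Pulvirenti–Simonella [PPS] prove $D_k(t)\le Ce^{Ct}k^2/N$ by estimating a hierarchy of correlation errors of all orders.

Uniformly in $\hbar$, Golse–Paul–Pulvirenti [GPP] obtain the rate $1/N$ for short times, with analytic potentials and analytic data. Golse–Paul [GP] obtain the rate $N^{-1/2}$ for the first marginal, for all times and all product data. They assume $\int(1+|\xi|)^{d+6}|\hat w|<\infty$ in dimension $d$, and their constant is doubly exponential in time. Logarithmic rates for Lipschitz forces are proved in [GPP, GLW].

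### 1.3 What is new

**Theorem A.** *For every symmetric unit vector $\Psi_0$, all $1\le k\le N$ and all $t\ge0$,*
$$D_k(t)\le 4k\,e^{18\|w\|t/\hbar}\Big(D_1(0)+\frac1N\Big).$$

Theorem A implies (1), including the $O(1/N)$ correction. The complete proof is Section 2. Its new ingredient is Lemma 1, which replaces the usual square-root comparison between marginals by a linear one.

The lemma is used twice: with $k=2$ to close the first BBGKY equation, and with general $k$ to pass to higher marginals. The only estimate on the interaction is $\|[w,A]\|\le2\|w\|\|A\|$. No series, iteration in time, evolution equation for a counting functional, or propagation of correlations is needed.

For the second theorem, let $\mathfrak h=L^2(\mathbb R^d)$ and $T=-\hbar^2\Delta/2$. For $z=(\xi,\eta)\in\mathbb R^{2d}$ put
$$E_z=\exp\big(i\xi\cdot x+i\eta\cdot(-i\hbar\nabla)\big),\qquad \langle z\rangle=1+|z| .$$
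Assume that, for a real even measure $\mu$ on $\mathbb R^{2d}$,
$$w=\int E_z\otimes E_{-z}\,\mu(dz),\qquad M:=\int\langle z\rangle^3\,|\mu|(dz)<\infty. \tag{2}$$
This covers potentials $w(x_1-x_2)$ with $\int(1+|\xi|)^3|\hat w|<\infty$, for which $\mu$ is supported on $\{\eta=0\}$. It also covers interactions that depend on the relative momentum. So it includes the hypothesis of [FGS, Theorem 2], whether $w$ there is read as a potential or as a phase-space symbol.

**Theorem B.** *Assume (2) and $\Psi_0=\psi_0^{\otimes N}$. There is a constant $C$, depending only on $M$, such that*
$$\Big|\operatorname{Tr}\big[(\gamma^{(k)}_t-p_t^{\otimes k})\,E_{z_1}\otimes\dots\otimes E_{z_k}\big]\Big|\le\frac{Ce^{Ct}}N\Big(\sum_{j=1}^k\langle z_j\rangle\Big)^2$$
*for all $\hbar>0$, all unit vectors $\psi_0$, all $t\ge0$, all $k\le N$ and all $z_1,\dots,z_k\in\mathbb R^{2d}$.*

The trace on the left is the Fourier transform of the difference of the Wigner functions.

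To my knowledge, Lemma 1, the rate $k/N$ in Theorem A, and the rate $1/N$ for all times uniformly in $\hbar$ are new. Singular potentials, which lie outside the theorems of [FGS], are not treated.

**Borrowed ideas.** The projections and the averaging over particle labels in Lemma 1 come from [Pi, KP], where they serve to bound a time derivative. Closing the hierarchy by a bound on correlations is the strategy of [ES]; here the bound involves no dynamics. In Section 3, the use of empirical averages to bound fluctuations by $N^{-1/2}$ follows [GP]. Deducing a bias of order $1/N$ from a variance of order $1/N$ is a standard device in propagation of chaos.

## 2. Proof of the main theorem

### 2.1 The closure inequality

**Lemma 1.** *Let $\Psi\in\mathfrak h^{\otimes N}$ be a symmetric unit vector with marginals $\gamma^{(k)}$. Let $\psi\in\mathfrak h$ be a unit vector, $p=|\psi\rangle\langle\psi|$, and $D_k=\|\gamma^{(k)}-p^{\otimes k}\|_1$. Then*
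$$D_k\le4k\,(D_1+1/N)\qquad(1\le k\le N).$$

*Proof.* We may assume $k\ge2$. Put $\theta=D_1/2$ and $q=1-p$. For a set $J$ of particles, define the projection
$$Q_J=1-\prod_{j\in J}p_j\le\sum_{j\in J}q_j .$$
Since $\gamma^{(1)}-p$ is self-adjoint and traceless, its operator norm is at most $\theta$. Hence
$$\|q_j\Psi\|^2=\langle\psi,(p-\gamma^{(1)})\psi\rangle\le\theta,\qquad \|Q_J\Psi\|^2\le|J|\,\theta. \tag{3}$$

*Step 1: reduce to one vector.* Write $\gamma=\gamma^{(k)}$, $\varphi=\psi^{\otimes k}$, $P=p^{\otimes k}$, $Q=1-P$ and $\chi=q_1\gamma\varphi$. The vector $\gamma\varphi$ is symmetric, so $\|Q\gamma\varphi\|^2\le k\|\chi\|^2$. By (3), $\operatorname{Tr}Q\gamma\le k\theta$. Taking trace norms in
$$\gamma-P=Q\gamma Q-(\operatorname{Tr}Q\gamma)P+Q\gamma P+P\gamma Q$$
gives
$$D_k\le 2k\theta+2\sqrt k\,\|\chi\|. \tag{4}$$

*Step 2: subtract a one-particle operator.* Let $J=\{2,\dots,k\}$, and define $u\in\mathfrak h$ by $(1-Q_J)\chi=u\otimes\psi^{\otimes(k-1)}$. Then $u\perp\psi$ and $\|u\|\le\|\chi\|$. On particles $1,\dots,k$ put
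$$Z=|\chi\rangle\langle\varphi|-|u\rangle\langle\psi|\otimes1 .$$
Left multiplication by $q_1$ fixes both terms. Left multiplication by $1-Q_J$ turns both into $|u\rangle\langle\psi|\otimes p^{\otimes(k-1)}$. Therefore
$$Z=q_1Z=Q_JZ,\qquad \|Z\|\le2\|\chi\|.$$
Using $\|\chi\|^2=\langle\varphi,\gamma\chi\rangle$ and $pu=0$, we get
$$\|\chi\|^2=\langle\psi,(\gamma^{(1)}-p)u\rangle+\langle\Psi,Z\Psi\rangle\le\theta\|\chi\|+|\langle\Psi,Z\Psi\rangle|. \tag{5}$$

*Step 3: average.* Choose $m=\lfloor\frac{N-1}{k-1}\rfloor$ disjoint sets $J_1,\dots,J_m\subset\{2,\dots,N\}$ of size $k-1$. Then $N\le(m+1)(k-1)\le2mk$. Let $Z^{(i)}$ be the copy of $Z$ acting on particle $1$ and the particles of $J_i$.

For $i\ne j$, the projection $Q_{J_j}$ commutes with $Q_{J_i}$ and with $Z^{(i)}$. Since $Z^{(i)}=Q_{J_i}Z^{(i)}$, the bound (3) gives
$$|\langle Z^{(i)}\Psi,Z^{(j)}\Psi\rangle|=|\langle Z^{(i)}Q_{J_j}\Psi,\;Z^{(j)}Q_{J_i}\Psi\rangle|\le\|Z\|^2k\theta .$$
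For $i=j$ the inner product is at most $\|Z\|^2$. By the symmetry of $\Psi$ and Cauchy–Schwarz,
$$|\langle\Psi,Z\Psi\rangle|=\Big|\Big\langle q_1\Psi,\frac1m\sum_{i=1}^mZ^{(i)}\Psi\Big\rangle\Big|\le\|Z\|\sqrt{\theta\Big(k\theta+\frac1m\Big)}\le2\sqrt k\,\|\chi\|\Big(\theta+\frac1N\Big).$$
The last step uses $1/m\le2k/N$ and $\theta(\theta+2/N)\le(\theta+1/N)^2$.

Now (5) gives $\|\chi\|\le\theta+2\sqrt k(\theta+1/N)$, and (4) gives $D_k\le8k\theta+4k/N$. ∎

### 2.2 Proof of Theorem A

Fix $t$ and a one-particle operator $A$ with $\|A\|\le1$. Put $A(s)=e^{i(t-s)T/\hbar}Ae^{-i(t-s)T/\hbar}$. The first BBGKY equation and the Hartree equation read
$$\frac d{ds}\operatorname{Tr}\big(A(s)\gamma^{(1)}_s\big)=\frac i\hbar\,\frac{N-1}N\operatorname{Tr}\big([w,A(s)\otimes1]\,\gamma^{(2)}_s\big),$$
$$\frac d{ds}\operatorname{Tr}\big(A(s)p_s\big)=\frac i\hbar\operatorname{Tr}\big([w,A(s)\otimes1]\,p_s^{\otimes2}\big).$$
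Both follow by differentiating in the interaction picture. There $\Psi_s$ and $\psi_s$ are continuously differentiable, because $w$ is bounded, so no domain condition arises.

Subtract, integrate over $[0,t]$, and take the supremum over $A$:
$$D_1(t)\le D_1(0)+\frac{2\|w\|}\hbar\int_0^t\Big(D_2(s)+\frac1N\Big)ds .$$
By Lemma 1, $D_2+1/N\le9(D_1+1/N)$. Gronwall's lemma gives
$$D_1(t)+\frac1N\le e^{18\|w\|t/\hbar}\Big(D_1(0)+\frac1N\Big).$$
Applying Lemma 1 once more proves the theorem. ∎

### 2.3 Deduction of (1)

Extend $a$ by zero on the orthogonal complement of the symmetric subspace. Then
$$\langle\Psi_t,A_N\Psi_t\rangle=c_{N,k}\operatorname{Tr}(a\gamma^{(k)}_t),\qquad \langle\psi_t^{\otimes N},A_N\psi_t^{\otimes N}\rangle=c_{N,k}\operatorname{Tr}(a\,p_t^{\otimes k}).$$
Since $D_1(0)=0$ and $0\le1-c_{N,k}\le\binom k2/N$, we obtain (1) with the explicit error
$$\big|\langle\Psi_t,A_N\Psi_t\rangle-\langle\psi_t^{\otimes k},a\psi_t^{\otimes k}\rangle\big|\le\frac{\|a\|}N\left(4k\,e^{18\|w\|_\infty t/\hbar}+\binom k2\right).$$
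This completes the proof of the main theorem of [FGS].

**Remarks.**

1. The linear dependence on $k$ in Lemma 1 cannot be improved. If $\Psi$ is the normalized symmetrization of $u\otimes\psi^{\otimes(N-1)}$ with $0\ne u\perp\psi$, then $D_k=2k/N$ for every $k$.

2. Theorem A also covers mixed product data $\rho_0^{\otimes N}$. Purify $\rho_0$ to a unit vector in $\mathfrak h\otimes\ell^2$, let $T$ and $w$ act trivially on the copies of $\ell^2$, and trace these out at the end. This gives $\|\gamma_t^{(k)}-\rho_t^{\otimes k}\|_1\le4k\,e^{18\|w\|t/\hbar}/N$, where $\rho_t$ is the Hartree evolution of $\rho_0$. For quantum product data, this improves the factor $k^2$ of [PPS] to $k$.

## 3. Uniformity in $\hbar$

This section proves Theorem B and is independent of Section 2. Operator integrals and derivatives are taken in the strong sense. The functions to which we apply Gronwall's lemma are bounded for fixed $\hbar$. They are also measurable, being suprema of continuous functions.

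### 3.1 Regularity of one-particle observables

We use two standard identities for Weyl operators:
$$E_yE_zE_y^*=e^{i\hbar\omega(y,z)}E_z,\qquad e^{irT/\hbar}E_{(\xi,\eta)}e^{-irT/\hbar}=E_{(\xi,\eta+r\xi)}. \tag{6}$$
Here $\omega$ is the symplectic form, so $|\omega(y,z)|\le|y||z|$. For a bounded operator $A$ define
$$\tau_yA=E_yAE_y^*,\qquad \delta_yA=\frac{\tau_yA-A}{\hbar\langle y\rangle},\qquad |A|_n=\max_{0\le l\le n}\ \sup_{y_1,\dots,y_l}\|\delta_{y_1}\cdots\delta_{y_l}A\| .$$
These norms are finite for fixed $\hbar$, and $|A^*|_n=|A|_n$.

By (6), $\tau_y$ multiplies $E_z$ by a phase, and $\delta_y$ multiplies it by a number of modulus at most $|z|$. In particular,
$$|E_z|_n\le\langle z\rangle^n. \tag{7}$$
We also have the identity $[E_z,A]=\hbar\langle z\rangle(\delta_zA)E_z$ and the Leibniz rule $\delta_y(AB)=(\delta_yA)B+(\tau_yA)(\delta_yB)$. They give
$$\hbar^{-1}\big\|[E_z,A]\big\|\le\langle z\rangle|A|_1,\qquad \hbar^{-1}\big|[E_z,A]\big|_1\le\langle z\rangle^2|A|_2. \tag{8}$$

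Let $U(t,s)$ be the unitary propagator of the linear one-particle Hamiltonian $T+V_t$, so that $\psi_t=U(t,s)\psi_s$. By (2),
$$V_t=\int\langle\psi_t,E_{-z}\psi_t\rangle\,E_z\,\mu(dz). \tag{9}$$

**Lemma 2.** *Let $L=4e^{24M}$ and $A(s)=U(t,s)^*AU(t,s)$. Then*
$$|A(s)|_n\le L^{1+t-s}|A|_n\qquad(0\le s\le t,\ n=1,2).$$

*Proof.* By composition of propagators, it suffices to prove $|A(s)|_n\le L|A|_n$ when $t-s\le1$. For $r\in[s,t]$ set
$$G(r)=e^{i(r-s)T/\hbar}A(r)e^{-i(r-s)T/\hbar},\qquad S(r)=e^{i(r-s)T/\hbar}V_r\,e^{-i(r-s)T/\hbar}.$$
Then $i\hbar\,\partial_rG=[S,G]$, $G(s)=A(s)$ and $\|G(r)\|=\|A\|$. Over a time of length at most $1$, the free flow in (6) changes $\langle z\rangle$ by a factor of at most $2$. Hence $|G(t)|_n\le4|A|_n$.

The Leibniz rule gives
$$i\hbar\,\partial_r\,\delta_yG=[\tau_yS,\delta_yG]+[\delta_yS,G],$$
$$i\hbar\,\partial_r\,\delta_{y'}\delta_yG=[\tau_{y'}\tau_yS,\delta_{y'}\delta_yG]+[\delta_{y'}\tau_yS,\delta_yG]+[\tau_{y'}\delta_yS,\delta_{y'}G]+[\delta_{y'}\delta_yS,G].$$
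For $n=1$ we use the first equation, and for $n=2$ both.

In each equation, the first term on the right is the commutator of a bounded self-adjoint operator with the unknown. Conjugating by the unitary propagator of that operator removes this term and preserves operator norms.

There are at most three other terms. Each has the form $[S',G']$, where $S'$ carries at most two $\delta$'s and $G'$ carries at most $n-1$, so that $|G'|_1\le|G|_n$. Expand $S'$ in Weyl operators using (9) and (6), and apply (8):
$$\hbar^{-1}\|[S',G']\|\le|G'|_1\int(2\langle z\rangle)^3\,|\mu|(dz)\le8M\,|G|_n .$$
Therefore
$$|G(r)|_n\le4|A|_n+24M\int_r^t|G(r')|_n\,dr',$$
and Gronwall's lemma finishes the proof. ∎

### 3.2 Fluctuation and bias

For a one-particle operator $A$, define its empirical average and its deviation from the Hartree value:
$$\overline A=\frac1N\sum_{j=1}^NA_j,\qquad F_t(A)=\overline A-\langle\psi_t,A\psi_t\rangle .$$
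Put
$$\sigma(t)=\sup_{|A|_1\le1}\|F_t(A)\Psi_t\|,\qquad \beta(t)=\sup_{|A|_2\le1}|\langle\Psi_t,F_t(A)\Psi_t\rangle| .$$

**Lemma 3.** *We have $\sigma(t)^2+\beta(t)\le Ce^{Ct}/N$, with $C$ depending only on $M$.*

*Proof.* Fix $t$ and $A$. Let $A(s)$ be as in Lemma 2, and write $B=B(s,z)=\frac i\hbar[E_z,A(s)]$. The number $\langle\psi_s,A(s)\psi_s\rangle$ does not depend on $s$. Differentiating in the interaction picture therefore gives
$$\frac d{ds}\Big(e^{isH_N/\hbar}F_s(A(s))\Psi_s\Big)=e^{isH_N/\hbar}R(s)\Psi_s, \tag{10}$$
where
$$\begin{aligned}R(s)&=\frac i\hbar\Big(\frac1{N^2}\sum_{j\ne l}[w_{jl},A(s)_j]-\overline{[V_s,A(s)]}\Big)\\&=\int\Big(\overline B\,F_s(E_{-z})-\frac1N\,\overline{BE_{-z}}\Big)\mu(dz).\end{aligned}$$
The second equality follows from (2) and (9) by adding and subtracting the terms $j=l$.

Since $\Psi_0$ is a product state,
$$\langle\Psi_0,F_0(A(0))\Psi_0\rangle=0,\qquad \|F_0(A(0))\Psi_0\|\le\|A\|/\sqrt N .$$

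*Fluctuation.* By (7) and (8),
$$\|R(s)\Psi_s\|\le M\,|A(s)|_1\Big(\sigma(s)+\frac1N\Big).$$
Integrating (10), taking norms and using Lemma 2, we get
$$\sigma(t)\le\frac1{\sqrt N}+ML\int_0^tL^{t-s}\Big(\sigma(s)+\frac1N\Big)ds .$$
Gronwall's lemma, applied to $L^{-t}(\sigma(t)+1/N)$, gives $\sigma(t)\le2(Le^{ML})^t/\sqrt N$.

*Bias.* Write $\overline B=\langle\psi_s,B\psi_s\rangle+F_s(B)$. Cauchy–Schwarz, (7) and (8) give
$$\begin{aligned}|\langle\Psi_s,\overline B\,F_s(E_{-z})\Psi_s\rangle|&\le\|B\|\,\langle z\rangle^2\beta(s)+\|F_s(B^*)\Psi_s\|\,\|F_s(E_{-z})\Psi_s\|\\&\le\langle z\rangle^3|A(s)|_2\,\big(\beta(s)+\sigma(s)^2\big).\end{aligned}$$
Take the inner product of (10) with $\Psi_0$, integrate, and use Lemma 2:
$$\beta(t)\le ML\int_0^tL^{t-s}\Big(\beta(s)+\sigma(s)^2+\frac1N\Big)ds .$$
Insert the bound on $\sigma$ and apply Gronwall's lemma to $L^{-t}\beta(t)$. ∎

### 3.3 Proof of Theorem B

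Write $X_j=\overline{E_{z_j}}=a_j+Y_j$, where $a_j=\langle\psi_t,E_{z_j}\psi_t\rangle$ and $Y_j=F_t(E_{z_j})$. Here $j$ labels the factors, not particles. We have $\|X_j\|\le1$ and $|a_j|\le1$.

The expectation $\langle\Psi_t,X_1\cdots X_k\Psi_t\rangle$ is an average of $N^k$ numbers of modulus at most $1$, one for each choice of particle labels. Each choice of distinct labels gives $\operatorname{Tr}(\gamma^{(k)}_tE_{z_1}\otimes\dots\otimes E_{z_k})$. The other choices form a fraction at most $\binom k2/N$. So the expectation differs from this trace by at most $k^2/N$.

Next, expand the product and group the terms by their first and last factor $Y$:
$$X_1\cdots X_k=\prod_la_l+\sum_j\Big(\prod_{l\ne j}a_l\Big)Y_j+\sum_{i<j}\Big(\prod_{l<i\text{ or }l>j}a_l\Big)Y_i\,X_{i+1}\cdots X_{j-1}\,Y_j .$$
The first term equals $\operatorname{Tr}(p_t^{\otimes k}E_{z_1}\otimes\dots\otimes E_{z_k})$. By (7) and Cauchy–Schwarz, the expectation of the remaining terms has modulus at most
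$$\beta(t)\sum_j\langle z_j\rangle^2+\sigma(t)^2\sum_{i<j}\langle z_i\rangle\langle z_j\rangle .$$
Lemma 3 and the bound $k\le\sum_j\langle z_j\rangle$ complete the proof. ∎

### 3.4 Deduction of Theorem 2 of [FGS]

Let $f(v)=\int e^{i\mathbf z\cdot v}\hat f(\mathbf z)\,d\mathbf z$ be a Schwartz function on $\mathbb R^{2dk}$, where $\mathbf z=(z_1,\dots,z_k)$. Up to the sign convention for momenta, the Wigner function $W[\gamma]$ satisfies
$$\int f\,W[\gamma]=\int\hat f(\mathbf z)\operatorname{Tr}(\gamma\,E_{z_1}\otimes\dots\otimes E_{z_k})\,d\mathbf z .$$
Theorem B therefore gives, for all $\hbar>0$,
$$\Big|\int f\,\big(W[\gamma^{(k)}_t]-W[p_t]^{\otimes k}\big)\Big|\le\frac{Ce^{Ct}}N\int|\hat f(\mathbf z)|\Big(\sum_j\langle z_j\rangle\Big)^2d\mathbf z. \tag{11}$$
This is the assertion of [FGS, Theorem 2] without the remainder $O(e^{-1/\sqrt\epsilon})$.

If the constant $C_k$ in that theorem is also required to be independent of $t$, the statement with the remainder still follows. The case $w=0$ is trivial. Otherwise, for $\epsilon\le1$, use (11) with $t\le1/\|w\|_\infty$. For $\epsilon>1$, the left side of (11) is at most $2\|\hat f\|_{L^1}\le2e\,\|\hat f\|_{L^1}e^{-1/\sqrt\epsilon}$.
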